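# Tilting bundles on blow-ups via elementary modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the existence of a tilting bundle is preserved by smooth blow-ups, in every dimension and over every field. Given tilting bundles on a smooth projective variety $X$ and on a smooth subvariety $Z$, we construct one on the blow-up of $X$ along $Z$, by iterated elementary modifications along the exceptional divisor. This extends the theorem of Hille and Perling for rational surfaces. It follows that King's conjecture, with summands of arbitrary rank allowed, holds up to toric birational modification. We also obtain tilting bundles on $\overline M_{0,n}$, on other wonderful compactifications, and on Hilbert squares.

**Contents**

1. Introduction
2. Review: Tilting bundles
3. Modification construction
4. A tilting criterion
5. Tilting property for the blow-up
6. Consequences of the construction

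Appendix A. Products and projective bundles

Appendix B. Subdividing fans

## 1. Introduction

### 1.1. Background and construction

A tilting bundle $T$ on a smooth projective variety $X$ identifies $D^b(X)$ with the derived category of the finite-dimensional algebra $\operatorname{End}(T)$. The first examples were found on projective spaces [Bei], and then on Grassmannians and quadrics [Kap1].

King [Kin] conjectured that every smooth complete toric variety has a tilting bundle which is a sum of line bundles. This is false [HP1, Mic, Efi]. However, Hille and Perling showed that every rational surface has a tilting bundle once summands of higher rank are allowed [HP2].

In higher dimension a basic problem is the behaviour under blowing up. By a theorem of Orlov [Orl], if $X$ and a smooth subvariety $Z$ have full exceptional collections, then so does the blow-up. This does not give a tilting bundle, because the new objects are torsion and have Ext groups in many degrees.

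In this paper we solve this problem, using the following construction. Let $j:E\hookrightarrow Y$ be a smooth divisor, let $F$ be a vector bundle on $Y$, and let $W$ be a vector bundle on $E$.

**Definition A. [Definition 3.2]** Put $V:=\operatorname{Hom}_E(W,F(E)|_E)$, and suppose that the coevaluation makes $W$ a subbundle of $V^\vee\otimes F(E)|_E$. The **universal modification** $M(F,W)$ is the sheaf of those sections of $V^\vee\otimes F(E)$ whose restriction to $E$ lies in $W$.

We give a condition, called $W$ being *attachable* to $F$, under which this sheaf can replace the torsion sheaf $j_*W$.

**Proposition B. [Propositions 3.3, 4.2]** The sheaf $M(F,W)$ is locally free. If $F$ has no higher self-extensions and $W$ is attachable to $F$, then $F\oplus M(F,W)$ has no higher self-extensions, and it generates the same category as $F\oplus j_*W$.

Applying this once for each new piece of Orlov's decomposition, we obtain our main result.

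**Theorem C. [Theorem 5.5]** Let $X$ be a smooth projective variety over a field, and let $Z\subset X$ be a smooth closed subvariety of positive codimension. If $X$ and $Z$ have tilting bundles, then so does $\operatorname{Bl}_ZX$.

From this we deduce a birational form of King's conjecture in all dimensions.

**Theorem D. [Theorem 6.2]** Every iterated blow-up of $\mathbb P^n$ along torus orbit closures has a tilting bundle. Hence every complete toric variety is the target of a toric birational morphism from a smooth projective toric variety with a tilting bundle.

The method also applies to several moduli spaces.

**Theorem E. [Corollary 6.4, Theorem 6.5]** Over $\mathbb C$, the space $\overline M_{0,n}$ has a tilting bundle for every $n\geq3$. If a smooth connected projective variety $X$ of dimension at least $2$ has a tilting bundle, then so do its Fulton–MacPherson spaces $X[n]$ and its Hilbert square $X^{[2]}$.

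*Remark 1.1.* Higher rank cannot be avoided in Theorem C. The counterexample of [HP1] is an iterated blow-up of a Hirzebruch surface, and the latter has a tilting bundle which is a sum of line bundles.

*Remark 1.2.* We do not prove that *every* smooth projective toric variety has a tilting bundle, as our method does not treat blow-downs or flips. We also do not claim that the summands of our bundles are exceptional.

### 1.2. Relation with other results

The closest earlier work is [HP2], where universal extensions are used to remove the $\operatorname{Ext}^1$ groups from an exceptional collection on a rational surface. This use of universal extensions goes back to Bongartz [Bon], and the homological part of Proposition B is the same argument.

We use two other known devices. Elementary modifications are classical [Mar]. Twisting by an ample line bundle from the base is how strong exceptional collections are built on fibrations [CM, CDM].

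What we add is a way to iterate these when the centre has arbitrary dimension and codimension. The twist for each new piece is chosen only after the earlier pieces have been made locally free, and a relative vanishing property on the exceptional divisor survives every modification.

Full exceptional collections are known on smooth projective toric varieties [Kaw] and on $\overline M_{0,n}$, where they can be chosen invariant under the symmetric group [CT]. The derived category of the Hilbert square is decomposed in [KPS]. These results do not provide tilting bundles in general.

### 1.3. Outline

- Section 2 fixes conventions and describes the construction for a point on a surface.
- Section 3 defines the universal modification and computes its restriction to the divisor.
- Section 4 gives the criterion for the modification to have no higher extensions.
- Section 5 verifies the criterion inductively and proves Theorem C.
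- Section 6 proves Theorems D and E.

The appendices contain two standard ingredients.

- Appendix A treats products and projective bundles.
- Appendix B proves the subdivision lemma used for toric varieties.

## 2. Review: Tilting bundles

### 2.1. Conventions

We work over a field. Varieties are smooth and projective unless we say otherwise, and *bundle* means locally free sheaf of finite rank. We write $\langle\,\cdots\rangle$ for the smallest triangulated subcategory of $D^b$ which contains the given objects and is closed under direct summands.

**Definition 2.1.** A bundle $T$ on $X$ is **pretilting** if $\operatorname{Ext}^i(T,T)=0$ for all $i>0$. It is **tilting** if moreover $\langle T\rangle=D^b(X)$.

A tilting bundle restricts to a tilting bundle on each connected component, so it has positive rank everywhere. Its tensor product with a line bundle is again tilting.

For a bundle $N$ of rank $c$ on $Z$, let $p:\mathbb P(N)\to Z$ be the bundle of lines in $N$. For a sheaf $G$ on $\mathbb P(N)$ and an integer $s$, write $G(s):=G\otimes\mathcal O(s)$. We have

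$$R^{>0}p_*\mathcal O(s)=0\quad(s>-c),\qquad\quad Rp_*\mathcal O(s)=0\quad(-c<s<0). \tag{2.1}$$

For $s\geq0$ we have $p_*\mathcal O(s)=\operatorname{Sym}^sN^\vee$, and $p^*\operatorname{Sym}^sN^\vee\to\mathcal O(s)$ is surjective.

We need only the generation statements from Orlov's theorems.

**Theorem 2.2** ([Orl]; see also [Huy, Corollary 8.36, Proposition 11.18]).

1. The category $D^b(\mathbb P(N))$ is generated by the subcategories $p^*D^b(Z)(s)$ for $0\leq s\leq c-1$.
2. Let $\pi:Y\to X$ be the blow-up of a smooth subvariety $Z$ of codimension $c\geq2$, with exceptional divisor $j:E=\mathbb P(N_{Z/X})\hookrightarrow Y$. Then $D^b(Y)$ is generated by $L\pi^*D^b(X)$ and the subcategories $j_*\big(p^*D^b(Z)(-k)\big)$ for $1\leq k\leq c-1$.

### 2.2. Blowing up a point (case of surfaces)

This case shows the shape of the construction. Let $\pi:Y\to X$ be the blow-up of a rational point $x$ on a surface, let $T$ be a tilting bundle on $X$, and put $F:=\pi^*T$.

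The sheaf $F\oplus j_*\mathcal O_E(-1)$ generates $D^b(Y)$. Its only higher self-extensions are

$$\operatorname{Ext}^1\big(j_*\mathcal O_E(-1),F\big)\cong T|_x=:V.$$

A section of $V^\vee\otimes F(E)$ has a polar part along $E$, which lies in $V^\vee\otimes V\otimes\mathcal O_E(-1)$. The sections whose polar part is a multiple of the identity tensor form a bundle $M$. It fits in an extension

$$0\longrightarrow V^\vee\otimes F\longrightarrow M\longrightarrow j_*\mathcal O_E(-1)\longrightarrow0 .$$

This extension is universal, and so $F\oplus M$ is tilting.

*Remark 2.3.* In general we need three further things.

1. The extensions must be concentrated in degree $1$, although $Z$ has positive dimension.
2. The resulting sheaf must still be locally free.
3. The process must be repeatable, because there are $c-1$ new pieces.

An ample twist on $Z$ will give the first two. The third follows from the exact sequence (3.4) below.

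## 3. Modification construction

Throughout Sections 3 and 4, $j:E\hookrightarrow Y$ is a smooth divisor in a variety, $F$ is a bundle on $Y$, and $W$ is a bundle on $E$.

### 3.1. Extensions along a divisor

We use the exact sequence

$$0\longrightarrow F\longrightarrow F(E)\longrightarrow j_*\big(F(E)|_E\big)\longrightarrow0. \tag{3.1}$$

**Lemma 3.1.** Let $W'$ be another bundle on $E$. For all $i$ the following hold.

1. $\operatorname{Ext}^i_Y(F,j_*W)\cong\operatorname{Ext}^i_E(F|_E,W)$.
2. $\operatorname{Ext}^i_Y(j_*W,F)\cong\operatorname{Ext}^{i-1}_E(W,F(E)|_E)$.
3. The map $\delta:\operatorname{Hom}_E(W,F(E)|_E)\to\operatorname{Ext}^1_Y(j_*W,F)$, which sends $\psi$ to the pullback of (3.1) along $j_*\psi$, is an isomorphism.
4. There is an exact sequence
$$\operatorname{Ext}^i_E(W,W')\longrightarrow\operatorname{Ext}^i_Y(j_*W,j_*W')\longrightarrow\operatorname{Ext}^{i-1}_E\big(W,W'\otimes\mathcal O_E(E)\big).$$

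*Proof.* Part (1) is adjunction. Part (2) is Grothendieck duality, since $j^!F\cong F(E)|_E[-1]$.

For (3), $\delta$ is the connecting map for $\operatorname{Hom}(j_*W,-)$ applied to (3.1). It is injective because $\operatorname{Hom}(j_*W,F(E))=0$. By (2), its source and target have the same finite dimension.

For (4), the complex $Lj^*j_*W$ has cohomology $W$ in degree $0$ and $W\otimes\mathcal O_E(-E)$ in degree $-1$. Apply $\operatorname{Hom}(-,W'[i])$ to its truncation triangle and use adjunction. ∎

### 3.2. Modification definition

Put $V:=\operatorname{Hom}_E(W,F(E)|_E)$. The **coevaluation** is the map

$$\varphi:W\longrightarrow V^\vee\otimes F(E)|_E$$

characterised by $(\psi\otimes\mathrm{id})\circ\varphi=\psi$ for every $\psi\in V$. On the left, $\psi$ is viewed as a linear form on $V^\vee$.

**Definition 3.2.** Suppose that $\varphi$ is injective on every fibre, so that its cokernel $C$ is a bundle on $E$. The **universal modification** $M=M(F,W)$ is defined by the exact sequence

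$$0\longrightarrow M\longrightarrow V^\vee\otimes F(E)\longrightarrow j_*C\longrightarrow0. \tag{3.2}$$

**Proposition 3.3.** The sheaf $M$ is a bundle, and there are exact sequences

$$0\longrightarrow V^\vee\otimes F\longrightarrow M\longrightarrow j_*W\longrightarrow0, \tag{3.3}$$

$$0\longrightarrow C\otimes\mathcal O_E(-E)\longrightarrow M|_E\longrightarrow W\longrightarrow0. \tag{3.4}$$

The connecting map $\operatorname{Hom}(V^\vee\otimes F,F)\to\operatorname{Ext}^1(j_*W,F)$ of (3.3) is surjective.

*Proof.* The sheaf $j_*C$ is locally a sum of copies of $\mathcal O_E$, so it has projective dimension at most $1$ at every point. Hence $M$ is locally free by (3.2).

Restricting (3.2) to $E$ gives

$$0\to\mathcal{T}or_1(j_*C,\mathcal O_E)\to M|_E\to V^\vee\otimes F(E)|_E\to C\to0.$$

The first term is $C\otimes\mathcal O_E(-E)$, and the kernel of the map onto $C$ is $\varphi(W)\cong W$. This gives (3.4).

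By definition, $M$ is the preimage of $j_*\varphi(W)$ in $V^\vee\otimes F(E)$. So we obtain (3.3) as the pullback of $V^\vee\otimes(3.1)$ along $j_*\varphi$.

Finally, take $\psi\in V$. The pushout of (3.3) along $\psi\otimes\mathrm{id}:V^\vee\otimes F\to F$ is the pullback of (3.1) along $(\psi\otimes\mathrm{id})\circ\varphi=\psi$. Its class is therefore $\delta(\psi)$, and every class has this form by Lemma 3.1(3). ∎

The hypothesis of Definition 3.2 will be checked as follows.

**Lemma 3.4.** Suppose that $F(E)|_E$ has a subbundle $H$, of positive rank everywhere, such that $\mathcal Hom(W,H)$ is globally generated. Then $\varphi$ is injective on every fibre.

*Proof.* Let $w$ be a non-zero vector in the fibre of $W$ at a point $e$. Some linear map $W|_e\to H|_e$ does not kill $w$. By global generation, some global map $\psi:W\to H\subset F(E)|_E$ does not kill $w$. Since $\psi$ factors through $\varphi$, we have $\varphi(w)\neq0$. ∎

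## 4. A tilting criterion

We state the criterion for an arbitrary smooth divisor, since it will be used both for blow-ups and for Hilbert squares.

### 4.1. Attachable bundles

**Definition 4.1.** We say that $W$ is **attachable** to $F$ if it satisfies the following conditions.

1. *Rigidity.* $\operatorname{Ext}^i_Y(j_*W,j_*W)=0$ for $i>0$.
2. *Orthogonality.* $\operatorname{Ext}^i_Y(F,j_*W)=0$ for all $i$.
3. *Concentration.* $\operatorname{Ext}^i_E(W,F(E)|_E)=0$ for $i>0$.
4. *Injectivity.* The coevaluation $\varphi$ is injective on every fibre.

### 4.2. Modifications along attachable bundles

**Proposition 4.2.** Let $F$ be pretilting, let $W$ be attachable to $F$, and put $M:=M(F,W)$. Then $F\oplus M$ is a pretilting bundle, and $\langle F\oplus M\rangle=\langle F,j_*W\rangle$.

*Proof.* By injectivity and Proposition 3.3, $M$ is defined and is a bundle. The equality of categories follows from (3.3). Write $A:=j_*W$ and $F':=V^\vee\otimes F$.

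**Step 1: (Extensions from $F$ to $M$)** Apply $\operatorname{Hom}(F,-)$ to (3.3). Orthogonality gives $\operatorname{Ext}^i(F,M)\cong\operatorname{Ext}^i(F,F')$, which vanishes for $i>0$.

**Step 2: (Extensions from $M$ to $F$)** For $i>0$ we have an exact sequence

$$\operatorname{Ext}^{i-1}(F',F)\to\operatorname{Ext}^i(A,F)\to\operatorname{Ext}^i(M,F)\to\operatorname{Ext}^i(F',F)=0.$$

For $i=1$ the first map is surjective, by Proposition 3.3. For $i\geq2$ the group $\operatorname{Ext}^i(A,F)$ vanishes, by concentration and Lemma 3.1(2). Hence $\operatorname{Ext}^i(M,F)=0$ for $i>0$.

**Step 3: (Extensions from $M$ to $M$)** Orthogonality and (3.3) give $\operatorname{Ext}^i(M,A)\cong\operatorname{Ext}^i(A,A)$, which vanishes for $i>0$ by rigidity. By Step 2, $\operatorname{Ext}^i(M,F')$ also vanishes for $i>0$. Applying $\operatorname{Hom}(M,-)$ to (3.3) now gives $\operatorname{Ext}^i(M,M)=0$ for $i>0$. ∎

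## 5. Tilting property for the blow-up

### 5.1. Orientation

We now assume that the divisor $j:E\hookrightarrow Y$ is a projective bundle $p:E=\mathbb P(N)\to Z$, with $N$ of rank $c$, and that

$$\mathcal O_E(E)\cong\mathcal O_E(-d)\qquad\text{for some }1\leq d\leq c.$$

For blow-ups $d=1$, and for Hilbert squares $d=2$.

**Definition 5.1.** A bundle $F_0$ on $Y$ is **initial** if it is pretilting and $F_0|_E$ has a filtration by subbundles such that:

- every graded piece has the form $p^*G'(t)$, with $G'$ a bundle on $Z$ and $0\leq t\leq d-1$;
- the smallest subbundle in the filtration is $p^*G(d-1)$, with $G$ of positive rank everywhere.

For $d=1$, any pretilting bundle of positive rank whose restriction to $E$ is pulled back from $Z$ is initial.

The modifications we construct will not be initial. They retain the following weaker property, which is enough to continue.

**Definition 5.2.** A bundle $F$ on $Y$ is **adapted** if $R^ip_*\big(F|_E(s)\big)=0$ for all $i>0$ and all $s\geq1-d$.

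An initial bundle is adapted by (2.1), because $t+s\geq1-d>-c$.

### 5.2. Preliminary: extensions between the torsion pieces

For a bundle $U$ on $Z$, write $A_k(U):=j_*\big(p^*U(-k)\big)$.

**Lemma 5.3.** Let $F_0$ be initial, let $U$ and $U'$ be bundles on $Z$, and let $1\leq l\leq k\leq c-d$. Then for all $i$:

1. $\operatorname{Ext}^i(F_0,A_k(U))=0$;
2. $\operatorname{Ext}^i(A_l(U'),A_k(U))=0$ if $l<k$;
3. $\operatorname{Ext}^i(A_k(U),A_k(U))=0$ if $i>0$ and $U$ is pretilting.

*Proof.* By (2.1) and the projection formula, a bundle $p^*B(s)$ has no cohomology when $-c<s<0$.

For (1), use Lemma 3.1(1) and the filtration of $F_0|_E$. The degrees which occur are $s=-k-t$, and $1\leq k+t\leq c-1$.

For (2) and (3), use Lemma 3.1(4). Its right-hand term involves the degree $l-k-d$, which lies between $1-c$ and $-1$, so this term vanishes. Its left-hand term involves the degree $l-k$. This term vanishes when $l<k$. When $l=k$ and $U'=U$, it equals $\operatorname{Ext}^i_Z(U,U)$. ∎

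### 5.3. Attaching the pieces in turn

**Proposition 5.4.** Let $F_0$ be initial, and suppose that $Z$ has a tilting bundle. Then there is a pretilting bundle $F$ on $Y$, with $F_0$ as a direct summand, such that $\langle F\rangle$ contains $j_*\big(p^*D^b(Z)(-k)\big)$ for all $1\leq k\leq c-d$.

*Proof.* Fix a tilting bundle $U$ and an ample line bundle $L$ on $Z$. For $1\leq k\leq c-d$ we construct a tilting bundle $U_k$ on $Z$ and a bundle $F_k$ on $Y$ such that:

- (a) $F_k$ is pretilting and has $F_0$ as a direct summand;
- (b) $\langle F_k\rangle=\langle F_0,A_1(U_1),\dots,A_k(U_k)\rangle$;
- (c) $F_k$ is adapted.

Then $F:=F_{c-d}$ is as required, because each $U_k$ generates $D^b(Z)$.

These properties hold for $k=0$. Suppose that $F_{k-1}$ has been constructed. For an integer $m$, to be chosen large, put

$$U_k:=U\otimes L^{-m},\qquad W:=p^*U_k(-k).$$

We first check that $W$ is attachable to $F_{k-1}$.

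**Step 1: (Rigidity and orthogonality)** These hold for every $m$. Rigidity is Lemma 5.3(3). By Lemma 5.3(1) and (2), none of $F_0,A_1(U_1),\dots,A_{k-1}(U_{k-1})$ has a non-zero Ext group to $j_*W$ in any degree. By (b), the same is true of $F_{k-1}$.

**Step 2: (Concentration)** We have

$$\mathcal Hom\big(W,F_{k-1}(E)|_E\big)\cong p^*(U^\vee\otimes L^m)\otimes F_{k-1}|_E(k-d).$$

Since $k-d\geq1-d$ and $F_{k-1}$ is adapted, this bundle has no higher direct images under $p$. Therefore

$$\operatorname{Ext}^i_E\big(W,F_{k-1}(E)|_E\big)\cong H^i\Big(Z,\;U^\vee\otimes p_*\big(F_{k-1}|_E(k-d)\big)\otimes L^m\Big).$$

The bundle $F_{k-1}$ does not depend on $m$. By Serre vanishing, these groups are zero for all $i>0$ when $m\gg0$.

**Step 3: (Injectivity)** By (a) and Definition 5.1, the bundle $F_{k-1}(E)|_E$ contains the subbundle

$$H:=p^*G(d-1)\otimes\mathcal O_E(E)\cong p^*G(-1).$$

We have $\mathcal Hom(W,H)\cong p^*(U^\vee\otimes G\otimes L^m)(k-1)$. As $k\geq1$, this is a quotient of

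$$p^*\big(U^\vee\otimes G\otimes\operatorname{Sym}^{k-1}N^\vee\otimes L^m\big).$$

It is therefore globally generated for $m\gg0$, and Lemma 3.4 applies.

Fix $m$ large enough for Steps 2 and 3, and define

$$M:=M(F_{k-1},W),\qquad F_k:=F_{k-1}\oplus M.$$

Proposition 4.2 gives (a) and (b).

**Step 4: (The modification is adapted)** Let $s\geq1-d$. Twisting the defining sequence of $C$ by $\mathcal O_E(d+s)$, and (3.4) by $\mathcal O_E(s)$, gives

$$0\to W(d+s)\to V^\vee\otimes F_{k-1}|_E(s)\to C(d+s)\to0,$$

$$0\to C(d+s)\to M|_E(s)\to W(s)\to0.$$

Now $s-k\geq(1-d)-(c-d)=1-c$. So by (2.1), neither $W(s)$ nor $W(d+s)$ has higher direct images.

Since $F_{k-1}$ is adapted, the first sequence shows that $C(d+s)$ has no higher direct images. The second sequence then shows the same for $M|_E(s)$. This proves (c) and completes the induction. ∎

### 5.4. Blow-up proof

**Theorem 5.5.** Let $Z\subset X$ be a smooth closed subvariety of positive codimension, and let $\pi:Y\to X$ be its blow-up. If $T$ is a tilting bundle on $X$ and $Z$ has a tilting bundle, then $\pi^*T$ is a direct summand of a tilting bundle on $Y$.

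*Proof.* Blowing up the connected components of $Z$ one at a time, we may assume that $Z$ is connected, of codimension $c$. If $c=1$ then $\pi$ is an isomorphism, so assume $c\geq2$.

The exceptional divisor is $E=\mathbb P(N_{Z/X})$, and $\mathcal O_E(E)\cong\mathcal O_E(-1)$. Thus we are in the setting of Section 5.1 with $d=1$.

The bundle $F_0:=\pi^*T$ is pretilting because $R\pi_*\mathcal O_Y\cong\mathcal O_X$. It is initial because $F_0|_E\cong p^*(T|_Z)$. Let $F$ be the pretilting bundle given by Proposition 5.4.

The category $\langle F\rangle$ contains $L\pi^*D^b(X)$, since $T$ generates $D^b(X)$. It also contains $j_*\big(p^*D^b(Z)(-k)\big)$ for $1\leq k\leq c-1$. By Theorem 2.2(2) it is all of $D^b(Y)$. ∎

*Remark 5.6.* No compatibility between the tilting bundles on $X$ and on $Z$ is required, and there is no hypothesis on the normal bundle.

## 6. Consequences of the construction

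### 6.1. Toric varieties

Toric varieties are taken to be normal and split. Call a smooth projective toric variety **stratawise tilting** if every torus orbit closure in it, including the variety itself, has a tilting bundle. Projective space has this property, by Lemma A.1.

**Proposition 6.1.** The blow-up $Y$ of a stratawise tilting toric variety $X$ along an orbit closure $Z$ of codimension at least $2$ is stratawise tilting.

*Proof.* Write $X_\tau$ and $Y_\tau$ for the orbit closures of a cone $\tau$, and let $Z=X_\sigma$. The fan of $Y$ is the star subdivision of the fan of $X$ at $\sigma$. Call the new ray $\rho$. The cones of the new fan are of two kinds.

- *Old cones $\tau$ not containing $\sigma$.* Here $Y_\tau$ is the strict transform of $X_\tau$, which is the blow-up of $X_\tau$ along $X_\tau\cap Z$. This scheme-theoretic intersection is either empty or a smaller orbit closure. So Theorem 5.5 applies.
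- *Cones $\tau+\rho$, with $\tau$ as above and $X_\tau\cap Z\neq\emptyset$.* Here $Y_{\tau+\rho}$ is the exceptional divisor of that blow-up. It is a projective bundle over the orbit closure $X_\tau\cap Z$. So Lemma A.1 applies. ∎

**Theorem 6.2.** Every iterated blow-up of $\mathbb P^n$ along orbit closures has a tilting bundle. For every complete toric variety $X$, possibly singular or non-projective, there is a toric birational morphism $X'\to X$ such that $X'$ is smooth and projective and has a tilting bundle.

*Proof.* The first statement follows from Proposition 6.1 by induction.

For the second, put $n:=\dim X$ and identify the tori of $X$ and $\mathbb P^n$. By Lemma B.1, some iterated blow-up $X'$ of $\mathbb P^n$ along orbit closures has a fan which refines the fan of $X$. This gives the morphism. ∎

### 6.2. Wonderful compactifications

From here on the field is $\mathbb C$, and varieties are connected.

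A *simple arrangement* in $X$ is a finite set $\mathcal S$ of smooth closed subvarieties of positive codimension, such that the scheme-theoretic intersection of any two members is a member or is empty. To each building set $\mathcal G\subset\mathcal S$, Li [Li] attaches a wonderful compactification $X_{\mathcal G}$.

We use the following description [Li, Proposition 2.8, Definition 2.12, Proposition 2.13]. The variety $X_{\mathcal G}$ is reached from the pair $(X,\mathcal S)$ in finitely many steps. Each step blows up a member $Z$ of the current arrangement, with exceptional divisor $E$. It replaces the arrangement by the simple arrangement whose members are:

1. the preimages of the members $S\subset Z$;
2. the strict transforms $\widetilde S$ of the members $S\not\subset Z$;
3. the non-empty intersections $\widetilde S\cap E$, for $S\not\subset Z$.

**Theorem 6.3.** If $X$ and all members of $\mathcal S$ have tilting bundles, then so does $X_{\mathcal G}$.

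*Proof.* We check that the hypothesis survives each step. The new ambient variety has a tilting bundle by Theorem 5.5.

Members of type (2) are blow-ups of $S$ along $S\cap Z$, which is a member or is empty, so Theorem 5.5 applies again. Members of types (1) and (3) are projective bundles over $S$ and $S\cap Z$ respectively, so Lemma A.1 applies. ∎

**Corollary 6.4.** The following varieties have tilting bundles:

1. the projective De Concini–Procesi models of arrangements of linear subspaces;
2. the moduli spaces $\overline M_{0,n}$ for $n\geq3$;
3. the Fulton–MacPherson spaces $X[n]$, for any $X$ of positive dimension with a tilting bundle.

*Proof.* Apart from the point $\overline M_{0,3}$, these are all wonderful compactifications [Li, Section 4].

In (1) the ambient variety and the members are projective spaces. The same holds in (2), by Kapranov's description of $\overline M_{0,n}$ as an iterated blow-up of $\mathbb P^{n-3}$ [Kap2]. In (3) the ambient variety is $X^n$ and the members are polydiagonals, each isomorphic to a power of $X$.

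In every case Lemma A.1 supplies the hypothesis of Theorem 6.3. ∎

### 6.3. Hilbert squares

Let $X$ have dimension $c\geq2$. Let $b:B\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $E'=\mathbb P(T_X)$. The Hilbert square $Y=X^{[2]}$ is the quotient of $B$ by the involution exchanging the factors.

The quotient map $q:B\to Y$ is flat of degree $2$. It maps $E'$ isomorphically onto a divisor $j:E\hookrightarrow Y$, and $q^*E=2E'$. Hence $\mathcal O_E(E)\cong\mathcal O_E(-2)$, and we are in the setting of Section 5.1 with $Z=X$ and $d=2$.

We use the following result of Krug, Ploog and Sosna [KPS, Theorem 4.1]. The functor

$$\Phi:=(q_*Lb^*-)^{S_2}:D^b_{S_2}(X\times X)\longrightarrow D^b(Y)$$

is fully faithful. Its image and the categories $j_*\big(p^*D^b(X)(-k)\big)$, for $1\leq k\leq c-2$, generate $D^b(Y)$.

**Theorem 6.5.** If $X$ has a tilting bundle, then so does $X^{[2]}$.

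*Proof.* Let $T$ be a tilting bundle on $X$, and let $I:=\operatorname{Ind}(T\boxtimes T)$ be the induced $S_2$-equivariant bundle on $X\times X$.

**Step 1: (The equivariant generator)** The underlying bundle of $I$ is $(T\boxtimes T)^{\oplus2}$. So $I$ has no higher self-extensions, by adjunction and Lemma A.1. It generates the equivariant category, because every equivariant object $K$ is a summand of $\operatorname{Ind}\operatorname{Res}K$. Hence

$$F_0:=\Phi(I)\cong q_*b^*(T\boxtimes T)$$

is a pretilting bundle which generates the image of $\Phi$.

**Step 2: (Restriction to $E$)** The bundle $F_0|_E$ is the direct image of $b^*(T\boxtimes T)|_{2E'}$. The conormal bundle of $E'$ is $\mathcal O(1)$, so there is an exact sequence

$$0\longrightarrow p^*(T\otimes T)(1)\longrightarrow F_0|_E\longrightarrow p^*(T\otimes T)\longrightarrow0.$$

Thus $F_0$ is initial. The pretilting bundle given by Proposition 5.4 then generates $D^b(Y)$, by the result quoted above. ∎

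### 6.4. Blow-ups of threefolds

In dimension three, Theorem 5.5 gives a complete answer.

**Corollary 6.6.** Let $X$ be a threefold with a tilting bundle, and let $Y$ be obtained from $X$ by successively blowing up points and smooth connected curves. Then $Y$ has a tilting bundle if and only if all these curves are rational.

*Proof.* If the curves are rational, apply Theorem 5.5 repeatedly.

Conversely, suppose that $Y$ has a tilting bundle. Then $K_0(Y)$ is finitely generated, since $Y$ is derived equivalent to a finite-dimensional algebra. By the blow-up formula, $K_0$ of each centre is a summand of $K_0(Y)$. For a complex curve of positive genus this group is not finitely generated. ∎

## Appendix A. Products and projective bundles

The following is well known; compare [Bei, CM, CDM].

**Lemma A.1.** If $Z$ and $Z'$ have tilting bundles, then so do $Z\times Z'$ and every projective bundle $\mathbb P(N)$ over $Z$. In particular, projective spaces have tilting bundles.

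*Proof.* Let $U$ and $U'$ be tilting bundles on $Z$ and $Z'$.

**Step 1: (Products)** The bundle $U\boxtimes U'$ is pretilting by the Künneth formula, and the category it generates contains all external products.

Any coherent sheaf on $Z\times Z'$ has a left resolution by sums of external products of line bundles. By smoothness, the sheaf is a direct summand of a sufficiently long finite truncation of this resolution. Hence $U\boxtimes U'$ generates.

**Step 2: (Projective bundles)** Let $N$ have rank $c$. Tensoring $N^\vee$ by a high power of an ample line bundle does not change $\mathbb P(N)$. So we may assume that

$$H^i\big(Z,\mathcal End(U)\otimes\operatorname{Sym}^sN^\vee\big)=0\qquad(i>0,\ 0\leq s\leq c-1),$$

where the case $s=0$ holds because $U$ is tilting. Then $\bigoplus_{s=0}^{c-1}p^*U(s)$ is pretilting by (2.1), and it generates by Theorem 2.2(1). ∎

## Appendix B. Subdividing fans

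This lemma is due to De Concini and Procesi [DP]. We include the short proof.

**Lemma B.1.** Let $\Sigma$ and $\Sigma'$ be complete fans in the same lattice, with $\Sigma$ smooth. Then finitely many star subdivisions of $\Sigma$ at two-dimensional cones produce a refinement of $\Sigma'$.

*Proof.* Let $\mu$ be an integral linear form. Call a two-dimensional cone with primitive generators $u,v$ *bad* if $\mu(u)>0>\mu(v)$. Its *weight* is $\mu(u)-\mu(v)$.

Subdivide a bad cone $(u,v)$ of maximal weight by the ray $u+v$. Any new bad cone has generators $u+v$ and $w$, where $\{u,v,w\}$ spans a cone of the old fan. Here $w$ may equal $u$ or $v$.

Suppose that $\mu(u+v)>0>\mu(w)$. Then $(u,w)$ was bad, and

$$\mu(u+v)-\mu(w)<\mu(u)-\mu(w).$$

The case of opposite signs is symmetric. So every new bad cone has less than the maximal weight, while one bad cone of maximal weight has disappeared. The process therefore terminates.

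At that point every cone lies on one side of the hyperplane $\mu=0$, and further subdivisions preserve this. Repeat the process for the hyperplane spanned by each codimension-one cone of $\Sigma'$. Each cone of the resulting fan lies in a closed chamber of this hyperplane arrangement, and hence in a cone of $\Sigma'$. ∎
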